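\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}

\title[Chaos for the random zeta model from one Brownian path]
{Multiplicative chaos for a random model of the Riemann zeta function
from one Brownian path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Saksman and Webb that the
multiplicative chaos of the randomized Riemann zeta function is a Gaussian
multiplicative chaos times a continuous function with finite moments of all
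orders. Both the subcritical and the critical case are covered. The random
phases and the Gaussian field are read off the same planar Brownian motion,
and the two fields are compared by one integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple explanation of why a random model of the Riemann
zeta function produces Gaussian multiplicative chaos. The model is the sum
$\re\sum_p e^{i\theta_p}p^{-1/2-ix}$ over the primes, with independent uniform
phases. It is a testing ground for the prediction of Fyodorov and Keating
\cite{FK} that $\log|\zeta|$ resembles a log-correlated Gaussian field on the
critical line; see \cite{ABH}. Exponentials of such Gaussian fields are
described by Kahane's theory \cite{Kahane,RV}, which does not apply directly to
the model. Saksman and Webb \cite{SW,SW20} bridged the gap by coupling the
model to a Gaussian field with a continuous error.

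Their coupling is built in several stages. The primes are grouped into blocks,
the frequencies $\log p$ are frozen in each block, and each block sum is
matched with a Gaussian variable by a quantitative central limit theorem. The
errors from freezing and from incomplete blocks are then controlled by Sobolev
and maximal inequalities. Hu, Kim and Kriechbaum \cite{HKK} have recently
extended the block method to twisted Euler products. Non-Gaussian chaos
measures are constructed by other methods in \cite{J,GW1}, and couplings for
random Fourier series are given in \cite{KK,BG}.

We use no blocks and no central limit theorem. Instead we embed the
\emph{unweighted} walk $\sum_{p\le y}e^{i\theta_p}$ in a planar Brownian motion,
using its successive exits from unit discs. This embedding does not depend on
$x$, and the weights $p^{-1/2-ix}$ are inserted afterwards by partial
summation. The same estimate absorbs the error in the prime number theorem.
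This leaves us some freedom in the choice of the Gaussian field, and at
criticality it removes the four intermediate fields of \cite{SW}.

The two devices are classical. The embedding is Skorokhod's \cite{Sk}, used as
in Strassen's invariance principle \cite{St}. Strong approximation is combined
with partial summation for random Dirichlet series on the real axis in
\cite{Zhang}; see also \cite[Section 5]{IK}. In the study of non-Gaussian
chaos, Skorokhod embeddings enter the high-dimensional central limit theorem of
\cite{BG}, the paper \cite{Guo} on holomorphic chaos refers to strong
approximation theorems, and \cite{HKK} uses partial summation to move a
coupling off the critical line. We have not found the present argument for the
zeta model in the literature.

The coupling is proved in full from textbook properties of Brownian motion
\cite{RY} and the prime number theorem. As in \cite{SW}, we quote the standard
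theorems on \emph{Gaussian} chaos; they are stated as Theorems \ref{th:gmc} and
\ref{th:gmccrit}. Section \ref{s:model} contains the statements and Section
\ref{s:approx} the coupling. The main theorem is proved in Section \ref{s:sub},
and its critical counterpart in Section \ref{s:crit}.

\section{The model and the results}\label{s:model}

If $t$ is uniform on a long interval, the numbers $p^{-it}$ are asymptotically
independent and uniform on the unit circle. Keeping the leading terms in the
logarithm of the Euler product for $\zeta(1/2+it+ix)$ leads to the following
model. We write $p_1<p_2<\cdots$ for the primes and $\|\cdot\|$ for the
supremum norm on $[0,1]$. Measures on $[0,1]$ carry the weak topology.

\begin{definition}
Let $(\theta_p)_p$ be independent and uniform on $[0,2\pi]$. For $N\ge1$,
$x\in[0,1]$ and $\beta>0$, put
\[
X_N(x)=\re\sum_{j=1}^N e^{i\theta_{p_j}}p_j^{-1/2-ix},\qquad
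\mu_{\beta,N}(dx)=\frac{e^{\beta X_N(x)}}{\E e^{\beta X_N(x)}}\,dx .
\]
\end{definition}

We shall construct the phases together with certain Gaussian variables. If the
phases are given in advance, one enlarges the probability space and samples
these variables from their conditional law. With this convention, the main
theorem of \cite{SW} reads as follows.

\begin{theorem}\label{th:main}
Let $0<\beta<2$. Then $\mu_{\beta,N}$ converges almost surely to a measure
$\mu_\beta$, which is almost surely non-zero and has expected total mass one.
We have
\[
\mu_\beta=f\nu_\beta,
\]
where $\nu_\beta$ is a Gaussian multiplicative chaos measure and $f$ is a
positive continuous random function such that $\|f\|$ and $\|1/f\|$ have finite
moments of all orders. Moreover, $\E\mu_\beta([0,1])^q<\infty$ for every real
$q<4/\beta^2$. If $\beta\ge2$, then $\mu_{\beta,N}\to0$ almost surely.
\end{theorem}

At $\beta=2$ an additional normalization gives a non-zero limit.

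\begin{theorem}\label{th:critical}
The measures $\sqrt{\log\log N}\,\mu_{2,N}$ converge in probability to
$f\Lambda$, where $\Lambda$ is a critical Gaussian multiplicative chaos measure
and $f$ has the properties listed in Theorem \ref{th:main}. The total mass of
the limit is almost surely positive and has finite moments of all orders
$q\in(0,1)$.
\end{theorem}

In \cite{SW} this is proved with convergence in distribution. Convergence in
probability is now known as well, in the setting of Euler products
\cite{GW2,HKK}. Both theorems rest on a Gaussian approximation, whose basic
form is the following.

\begin{theorem}\label{th:approx}
There are independent standard complex Gaussian variables $W_j$ such that
\[
E_N(x)=X_N(x)-\re\sum_{j=1}^N W_j\,p_j^{-1/2-ix}
\]
almost surely converges uniformly on $[0,1]$, and
$\E\exp(\lambda\sup_N\|E_N\|)<\infty$ for all $\lambda>0$.
\end{theorem}

The idea is that Brownian motion needs time $n+O(n^{1/2})$ to complete $n$
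steps of length one. Its position after $n$ steps is therefore within about
$n^{1/4}$ of its position at time $n$. Partial summation on the critical line
needs only a bound slightly better than $n^{1/2}$.

\section{The Gaussian approximation}\label{s:approx}

Let $B=(B^{(1)}+iB^{(2)})/\sqrt2$, where $B^{(1)},B^{(2)}$ are independent
standard Brownian motions started at $0$. Put $\tau_0=0$ and
\begin{equation}\label{eq:embed}
\tau_n=\inf\{t>\tau_{n-1}:|B_t-B_{\tau_{n-1}}|=1\},\qquad
e^{i\theta_{p_n}}=B_{\tau_n}-B_{\tau_{n-1}} .
\end{equation}
For integers $k$ we have $\Prob(\tau_1>k)\le\Prob(|B_1|\le2)^k$, so $\tau_1$
has an exponential tail. Optional stopping for $|B_t|^2-t$ gives $\E\tau_1=1$.
By the strong Markov property and rotation invariance, the $\theta_{p_n}$ are
independent and uniform, and the increments $\tau_n-\tau_{n-1}$ are independent
copies of $\tau_1$. From now on $X_N$ is built from these phases.

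The next lemma is the only estimate we need about the embedding.

\begin{lemma}\label{le:embed}
There are absolute constants $c,C>0$ such that for all integers $n\ge0$, all
$t\ge0$ and all $h\ge1+\sqrt n+|n-t|$,
\[
\E\exp\big(c\,|B_{\tau_n}-B_t|/\sqrt h\big)\le C .
\]
\end{lemma}

\begin{proof}
The variable $\tau_1-1$ is centered and has an exponential tail. Hence there
are $a,b>0$ with $\E e^{\alpha(\tau_1-1)}\le e^{b\alpha^2}$ for $|\alpha|\le a$.
Taking $\alpha=\pm a/h$ and using independence, we get
\[
\E e^{a|\tau_n-t|/h}\le e^a\,\E e^{a|\tau_n-n|/h}\le 2e^{a+ba^2}.
\]
For $\omega\in\{\pm1,\pm i\}$, the continuous martingale
$M_r=\re\big(\omega(B_{r\wedge\tau_n}-B_{r\wedge t})\big)$ has total quadratic
variation $\langle M\rangle_\infty=|\tau_n-t|/2$. Let $\lambda=\sqrt{a/h}$.
The process $\exp(2\lambda M-2\lambda^2\langle M\rangle)$ is a positive
supermartingale started at $1$, so the Cauchy--Schwarz inequality gives
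\[
\E e^{\lambda M_\infty}
\le\big(\E e^{2\lambda M_\infty-2\lambda^2\langle M\rangle_\infty}\big)^{1/2}
\big(\E e^{2\lambda^2\langle M\rangle_\infty}\big)^{1/2}
\le\big(\E e^{a|\tau_n-t|/h}\big)^{1/2}.
\]
It remains to use $e^{\lambda|z|/2}\le\sum_\omega e^{\lambda\re(\omega z)}$
with $z=B_{\tau_n}-B_t$.
\end{proof}

Let $\pi(y)$ be the number of primes up to $y$. Put $\Li(y)=\int_2^y dz/\log z$
for $y\ge2$, and $\Li(y)=0$ for $y<2$. By \eqref{eq:embed},
$\sum_{p\le y}e^{i\theta_p}=B_{\tau_{\pi(y)}}$. We obtain a Gaussian field by
replacing the random time $\tau_{\pi(y)}$ with a deterministic one.

\begin{definition}\label{def:clock}
A \emph{clock} is a non-decreasing right-continuous function $L$ on
$[1,\infty)$ such that $L(1)=0$ and $L(y)=\Li(y)+O(y/\log^4y)$ for $y\ge2$.
Its Gaussian field is the Wiener integral
\[
G_N(x)=\re\int_{(1,p_N]}y^{-1/2-ix}\,dB_{L(y)},\qquad x\in[0,1].
\]
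\end{definition}

By the prime number theorem \cite[Theorem 6.9]{MV}, $\pi$ is a clock. Its field
is the Gaussian sum in Theorem \ref{th:approx}, with $W_j=B_j-B_{j-1}$, and it
is the only clock needed for Theorem \ref{th:main}. Thus Theorem
\ref{th:approx} is a special case of the next result.

\begin{theorem}\label{th:clock}
For every clock, $E_N=X_N-G_N$ almost surely converges uniformly on $[0,1]$ to
a continuous function $E$, and $\E\exp(\lambda\sup_N\|E_N\|)<\infty$ for all
$\lambda>0$.
\end{theorem}

\begin{proof}
Put $D(y)=B_{\tau_{\pi(y)}}-B_{L(y)}$ and $s=1/2+ix$, so that $|s|\le2$.
Integration by parts, which also provides a smooth version of $G_N$, gives
\begin{equation}\label{eq:parts}
E_N(x)=\re\Big(p_N^{-s}D(p_N)+s\int_1^{p_N}D(y)\,y^{-s-1}\,dy\Big).
\end{equation}
For $y\ge2$ define $U(y)$ by $|D(y)|=U(y)\sqrt y/\log^2y$. Apply Lemma
\ref{le:embed} with $n=\pi(y)$, $t=L(y)$ and $h$ a large constant multiple of
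$y/\log^4y$. With a new constant $c>0$, we obtain
\begin{equation}\label{eq:U}
\E e^{cU(y)}\le C\qquad\text{for all }y\ge2 .
\end{equation}
Fix $\lambda>0$ and choose $y_0\ge e$ with $c\log y_0\ge2\lambda$. We bound
three contributions to \eqref{eq:parts}.

First, $S=\sup_{y\le y_0}|D(y)|$ is at most $y_0+\sup_{t\le L(y_0)}|B_t|$, so
it has exponential moments of all orders.

Second, $\sigma(dy)=\log y_0\,dy/(y\log^2y)$ is a probability measure on
$[y_0,\infty)$, and
\[
I:=\int_{y_0}^\infty|D(y)|\,y^{-3/2}\,dy=\frac1{\log y_0}\int U\,d\sigma .
\]
By Jensen's inequality and \eqref{eq:U},
$\E e^{2\lambda I}\le\int\E e^{cU}\,d\sigma\le C$.

Third, $R=1+\sum_p p^{-2}e^{cU(p)}$ has finite mean by \eqref{eq:U}, and
$cU(p)\le\log R+2\log p$ for every prime $p$. Hence
\begin{equation}\label{eq:bdry}
\frac{|D(p)|}{\sqrt p}\le\frac{2+\log R}{c\log p}\le\frac{2+\log R}{\lambda}
\qquad\text{for }p\ge y_0 .
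\end{equation}

Almost surely $S$, $I$ and $R$ are finite. On this event the integral in
\eqref{eq:parts} converges uniformly in $x$, and the boundary term tends to
zero uniformly by \eqref{eq:bdry}. Furthermore,
\[
\sup_N\|E_N\|\le5S+2I+(2+\log R)/\lambda .
\]
Each of the three terms has a finite exponential moment of order $\lambda$. By
H\"older's inequality their sum has one of order $\lambda/3$, and $\lambda$ was
arbitrary.
\end{proof}

\begin{remark}
For $L=\pi$, Lemma \ref{le:embed} gives $\E|D(y)|=O(y^{1/4})$. The function
$s\int_1^\infty D(y)y^{-s-1}dy$ is then almost surely holomorphic in
$\re s>1/4$, so $E$ is real analytic.
\end{remark}

\section{Convergence in the subcritical case}\label{s:sub}

We first state the facts from the Gaussian theory that we use. Fix an even
function $\varphi\in C_c^\infty(\R)$, non-negative and non-increasing on
$[0,\infty)$, with $\int\varphi^2=1$. Put $k=\varphi*\varphi$, so that
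$k(0)=1$. Let $(Y_T)_{T\ge1}$ be centered Gaussian fields on $[0,1]$ with
independent increments in $T$ and
\begin{equation}\label{eq:star}
\E Y_T(x)Y_T(x')=\widetilde K_T(x-x'),\qquad
\widetilde K_T(u)=\frac12\int_1^T k(uv)\,\frac{dv}v .
\end{equation}
Put $m_{\beta,T}(dx)=e^{\beta Y_T(x)}dx/\E e^{\beta Y_T(x)}$. This is the
standard star-scale invariant model; its usual parameters are $t=\log T$ and
$\gamma=\beta/\sqrt2$.

\begin{theorem}[{\cite{Kahane}; see \cite[Theorems 2.1, 2.5, 2.11, 2.12]{RV}}]
\label{th:gmc}
\leavevmode
\begin{enumerate}
\item[(i)] If $\beta<2$, then $\sup_T\E m_{\beta,T}([0,1])^q<\infty$ for every
real $q<4/\beta^2$. If $\beta\ge2$, then $m_{\beta,T}([0,1])\to0$ almost surely
as $T\to\infty$.
\item[(ii)] Let $V_1,V_2$ be continuous centered Gaussian fields on $[0,1]$,
and let $M_j=\int_0^1e^{V_j(x)}/\E e^{V_j(x)}\,dx$. If the covariance of $V_1$
is pointwise at most that of $V_2$, then $\E M_1^q\le\E M_2^q$ for
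$q\notin[0,1]$, and the reverse inequality holds for $q\in[0,1]$.
\end{enumerate}
\end{theorem}

To compare $G_N$ with this model we compute its covariance. Write
$T_N=\log p_N$.

\begin{lemma}\label{le:cov}
For every clock, $\E G_N(x)G_N(x')=K_N(x-x')$, where
\begin{equation}\label{eq:cov}
K_N(u)=\frac12\int_{\log2}^{T_N}\frac{\cos(u\xi)}\xi\,d\xi+r_N(u)
\end{equation}
and the continuous functions $r_N$ converge uniformly on $[-1,1]$.
Consequently, $|K_N-\widetilde K_{T_N}|$ is bounded on $[-1,1]$ uniformly in
$N\ge2$, and $K_N(u)\to\frac12\log(1/|u|)+g(u)$ for $u\ne0$, where $g$ is
continuous on $[-1,1]$.
\end{lemma}

\begin{proof}
The It\^o isometry gives $2K_N(u)=\re\int_{(1,p_N]}y^{-1-iu}\,dL(y)$. Write
$L=\Li+\Delta$. The term $\Li$ gives the integral in \eqref{eq:cov}, and
\[
2r_N(u)=\re\Big(p_N^{-1-iu}\Delta(p_N)
+(1+iu)\int_1^{p_N}\Delta(y)\,y^{-2-iu}\,dy\Big)
\]
converges uniformly because $\Delta(y)=O(y/\log^4y)$.

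Now split the integrals in \eqref{eq:star} and \eqref{eq:cov} at
$\min(T_N,1/|u|)$. Both $k(z)$ and $\cos z$ are $1+O(|z|)$, and their integrals
against $dz/z$ over $[1,Z]$ are bounded in $Z$. Hence both
$\widetilde K_{T_N}(u)$ and $K_N(u)$ equal $\frac12\log\min(T_N,1/|u|)+O(1)$.
The last claim holds because $\log z+\int_z^\infty\cos\xi\,d\xi/\xi$ extends
continuously to $z=0$.
\end{proof}

Put $\nu_{\beta,N}(dx)=e^{\beta G_N(x)}dx/\E e^{\beta G_N(x)}$. The fields $G_N$
have independent increments in $N$, so $\nu_{\beta,N}$ is a positive
measure-valued martingale and converges almost surely. Its limit $\nu_\beta$ is
by definition the Gaussian multiplicative chaos of $(G_N)$, whose limiting
covariance is logarithmic by Lemma \ref{le:cov}.

\begin{lemma}\label{le:factor}
For every clock and every $\beta>0$ we have $\mu_{\beta,N}=f_N\nu_{\beta,N}$,
where $f_N$ almost surely converges uniformly to a positive continuous function
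$f$, and $\sup_N(\|f_N\|+\|1/f_N\|)$ has finite moments of all orders.
\end{lemma}

\begin{proof}
We have $f_N=c_Ne^{\beta E_N}$, where
$c_N=\E e^{\beta G_N(x)}/\E e^{\beta X_N(x)}$ does not depend on $x$. Explicitly,
\[
\log c_N=\frac{\beta^2}2\Big(K_N(0)-\sum_{j\le N}\frac1{2p_j}\Big)
+\sum_{j\le N}\Big(\frac{\beta^2}{4p_j}
-\log\E e^{\beta p_j^{-1/2}\cos\theta_{p_j}}\Big).
\]
The first term converges by \eqref{eq:cov}, applied at $u=0$ to the clocks $L$
and $\pi$. The second converges because
$\log\E e^{a\cos\theta_p}=a^2/4+O(a^4)$. Now apply Theorem \ref{th:clock}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $L=\pi$. By Lemma \ref{le:factor}, $\mu_{\beta,N}\to\mu_\beta:=f\nu_\beta$
almost surely for every $\beta>0$, and $f$ has the stated properties.

By Lemma \ref{le:cov}, $|K_N-\widetilde K_{T_N}|\le A$ for some constant $A$.
Adding an independent $N(0,A)$ variable to either of the fields $G_N$ and
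$Y_{T_N}$ makes its covariance dominate that of the other. It also multiplies
the corresponding measure by an independent log-normal variable whose law does
not depend on $N$. Theorem \ref{th:gmc}(ii) therefore gives
\begin{equation}\label{eq:compare}
\E\nu_{\beta,N}([0,1])^q\le C_{\beta,q}\,\E m_{\beta,T_N}([0,1])^q
\qquad\text{for all }q\in\R,\ N\ge2 .
\end{equation}

Let $\beta<2$ and $q<4/\beta^2$. Choose $r>1$ with $qr<4/\beta^2$, and let $r'$
be the conjugate exponent. By H\"older's inequality,
\[
\E\mu_{\beta,N}([0,1])^q\le\big(\E\|f_N^q\|^{r'}\big)^{1/r'}
\big(\E\nu_{\beta,N}([0,1])^{qr}\big)^{1/r}.
\]
This is bounded in $N$ by Lemma \ref{le:factor}, \eqref{eq:compare} and Theorem
\ref{th:gmc}(i). Fatou's lemma gives $\E\mu_\beta([0,1])^q<\infty$. Taking $q<0$
shows that $\mu_\beta\ne0$ almost surely. Taking $q>1$ gives uniform
integrability, and hence $\E\mu_\beta([0,1])=1$.

Let $\beta\ge2$. The variables $m_{\beta,T}([0,1])^{1/2}$ are bounded in $L^2$
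and tend to zero almost surely, so their means tend to zero. By
\eqref{eq:compare} with $q=1/2$ and Fatou's lemma, $\nu_\beta=0$ almost surely.
Hence $\mu_\beta=0$.
\end{proof}

\section{The critical case}\label{s:crit}

We use the existence and uniqueness theorems for critical Gaussian chaos.

\begin{theorem}\label{th:gmccrit}
\leavevmode
\begin{enumerate}
\item[(i)] {\rm(\cite{DRSV1,DRSV2})} As $T\to\infty$, the measures
$\sqrt{\log T}\,m_{2,T}$ converge in probability to an almost surely non-atomic
measure $\Lambda$. Its total mass is almost surely positive and has finite
moments of all orders $q\in(0,1)$.
\item[(ii)] {\rm(\cite[Theorem 1.1]{JS})} Let $V_N,\widetilde V_N$ be centered
Gaussian fields on $[0,1]$ with smooth covariances, and let $a_N>0$. Suppose
that the difference of the covariances is uniformly bounded, and tends to zero
uniformly on $\{|x-x'|>\delta\}$ for each $\delta>0$. If
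$a_Ne^{\widetilde V_N(x)}dx/\E e^{\widetilde V_N(x)}$ converges in distribution
to an almost surely non-atomic measure, then $a_Ne^{V_N(x)}dx/\E e^{V_N(x)}$
converges in distribution to the same limit.
\end{enumerate}
\end{theorem}

We choose the clock so that $G_N$ and $Y_T$ become two truncations of one
field. Since $k=\varphi*\varphi$, we have
$k(u)=\int_0^\infty\cos(u\xi)\rho(\xi)\,d\xi$ for a bounded, rapidly decreasing
probability density $\rho$ on $[0,\infty)$ that is positive near $0$. Put
\[
\Phi(\xi)=\int_0^\xi\rho(z)\,dz,\qquad
L(y)=\int_1^y\frac{\Phi(\log z)}{\log z}\,dz .
\]
As $\Phi(\xi)=O(\xi)$ and $1-\Phi(\xi)=O(\xi^{-3})$, the function $L$ is a
continuous, strictly increasing clock.

Let $W$ be a complex white noise on $\{(\xi,v):\xi>0,\ v>1\}$ with intensity
$\rho(\xi/v)v^{-2}\,d\xi\,dv$. This means that its real and imaginary parts are
independent white noises with half this intensity. Note that
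\begin{equation}\label{eq:marginal}
\int_1^T\rho(\xi/v)\,\frac{dv}{v^2}=\frac{\Phi(\xi)-\Phi(\xi/T)}\xi
\qquad\text{for }1\le T\le\infty .
\end{equation}
Define $B$ by $B_{L(y)}=\int_{\{\xi\le\log y\}}e^{\xi/2}\,dW$. Its increments
are independent and rotation invariant, and $\E|B_t|^2=t$ by
\eqref{eq:marginal} with $T=\infty$. So its continuous version is a Brownian
motion as in Section \ref{s:approx}, and we use it to define $X_N$ and $G_N$.
Then
\begin{equation}\label{eq:two}
G_N(x)=\re\int_{\{\xi\le T_N\}}e^{-ix\xi}\,dW,\qquad\text{and we may take}\qquad
Y_T(x)=\re\int_{\{v\le T\}}e^{-ix\xi}\,dW .
\end{equation}
Indeed, integrating first in $\xi$ shows that the second field satisfies
\eqref{eq:star}.

\begin{lemma}\label{le:crit}
For this clock, $\Lambda_N:=\sqrt{\log T_N}\,\nu_{2,N}$ converges in
probability to $\Lambda$.
\end{lemma}

\begin{proof}
Write $T=T_N$. By \eqref{eq:marginal} and \eqref{eq:two},
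\begin{align*}
2K_N(u)-2\widetilde K_T(u)
&=\int_0^\infty\cos(u\xi)\,
\frac{\Phi(\xi/T)-\Phi(\xi)\one_{\{\xi>T\}}}\xi\,d\xi\\
&=\int_0^\infty\cos(uT\xi)\,\frac{\Phi(\xi)-\one_{\{\xi>1\}}}\xi\,d\xi
+O(T^{-3}).
\end{align*}
The last fraction is integrable. So the difference is uniformly bounded, and by
the Riemann--Lebesgue lemma it tends to zero uniformly on $|u|>\delta$. Theorem
\ref{th:gmccrit} shows that $\Lambda_N\to\Lambda$ in distribution, while
$\widetilde\Lambda_N:=\sqrt{\log T_N}\,m_{2,T_N}\to\Lambda$ in probability.

To improve the mode of convergence we shift the noise, in the spirit of
Shamov's characterization of Gaussian chaos \cite{Shamov}. Let
$Q=\re\int h\,dW$, where $h$ is complex valued, square integrable and of bounded
support, and let $H=e^Q/\E e^Q$. By \eqref{eq:two}, for large $N$ both
$\E[QG_N(x)]$ and $\E[QY_{T_N}(x)]$ equal one continuous function $\psi(x)$,
which does not depend on $N$. By the Cameron--Martin formula, weighting by $H$
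shifts each of the two fields by $\psi$. Hence for $\phi\in C[0,1]$ and large
$N$,
\[
\E[H\arctan\Lambda_N(\phi)]=\E\arctan\Lambda_N(e^{2\psi}\phi),\qquad
\E[H\arctan\widetilde\Lambda_N(\phi)]
=\E\arctan\widetilde\Lambda_N(e^{2\psi}\phi).
\]
The two right-hand sides have the same limit, and therefore
\[
\E[H\arctan\Lambda_N(\phi)]\longrightarrow\E[H\arctan\Lambda(\phi)].
\]
The variables $H$ span a dense subspace of the square integrable functions of
$W$ \cite[Lemma 1.1.2]{Nualart}. Thus the bounded variables
$\arctan\Lambda_N(\phi)$ converge to $\arctan\Lambda(\phi)$ weakly in $L^2$.
Their $L^2$ norms converge too, by the convergence in distribution, so they
converge in $L^2$. This holds for every $\phi$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:critical}]
By Lemmas \ref{le:factor} and \ref{le:crit},
$\sqrt{\log T_N}\,\mu_{2,N}=f_N\Lambda_N\to f\Lambda$ in probability, and
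$\log T_N\sim\log\log N$. The claims about the total mass follow from Theorem
\ref{th:gmccrit}(i), the properties of $f$ and H\"older's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH} L.-P. Arguin, D. Belius and A. J. Harper, \emph{Maxima of a
randomized Riemann zeta function, and branching random walks}, Ann. Appl.
Probab. 27 (2017), 178--215.

\bibitem{BG} M. Basu Roy Chowdhury and S. Ganguly, \emph{Invariance principle
for the Gaussian multiplicative chaos via a high dimensional CLT with low rank
increments}, arXiv:2502.17412.

\bibitem{DRSV1} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas,
\emph{Critical Gaussian multiplicative chaos: convergence of the derivative
martingale}, Ann. Probab. 42 (2014), 1769--1808.

\bibitem{DRSV2} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas,
\emph{Renormalization of critical Gaussian multiplicative chaos and KPZ
relation}, Comm. Math. Phys. 330 (2014), 283--330.

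\bibitem{FK} Y. V. Fyodorov and J. P. Keating, \emph{Freezing transitions and
extreme values: random matrix theory, $\zeta(1/2+it)$ and disordered
landscapes}, Philos. Trans. R. Soc. A 372 (2014), 20120503.

\bibitem{GW1} O. Gorodetsky and M. D. Wong, \emph{Multiplicative chaos measure
for multiplicative functions: the $L^1$-regime}, arXiv:2503.10555.

\bibitem{GW2} O. Gorodetsky and M. D. Wong, \emph{On the limiting distribution
of sums of random multiplicative functions}, arXiv:2508.12956.

\bibitem{Guo} F. Guo, \emph{Almost sure bounds and tail phases for critical
non-Gaussian holomorphic chaos}, arXiv:2611.08467.

\bibitem{HKK} H. Hu, Y. H. Kim and X. Kriechbaum, \emph{Multiplicative chaos
from random multiplicative functions}, arXiv:2608.13687.

\bibitem{IK} A. Iksanov and R. Kostohryz, \emph{Limit theorems for random
Dirichlet series: boundary case}, arXiv:2411.02362.

\bibitem{J} J. Junnila, \emph{On the multiplicative chaos of non-Gaussian
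log-correlated fields}, arXiv:1606.08986.

\bibitem{JS} J. Junnila and E. Saksman, \emph{Uniqueness of critical Gaussian
chaos}, Electron. J. Probab. 22 (2017); arXiv:1506.05099.

\bibitem{Kahane} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci.
Math. Qu\'ebec 9 (1985), 105--150.

\bibitem{KK} Y. H. Kim and X. Kriechbaum, \emph{Absolute continuity of
non-Gaussian and Gaussian multiplicative chaos measures}, arXiv:2410.19979.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number
Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics},
2nd ed., Springer, 2006.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed., Springer, 1999.

\bibitem{RV} R. Rhodes and V. Vargas, \emph{Gaussian multiplicative chaos and
applications: a review}, Probab. Surv. 11 (2014), 315--392.

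\bibitem{SW} E. Saksman and C. Webb, \emph{Multiplicative chaos measures for a
random model of the Riemann zeta function}, arXiv preprint, April 2016.

\bibitem{SW20} E. Saksman and C. Webb, \emph{The Riemann zeta function and
Gaussian multiplicative chaos: statistics on the critical line}, Ann. Probab.
48 (2020), 2680--2754.

\bibitem{Shamov} A. Shamov, \emph{On Gaussian multiplicative chaos}, J. Funct.
Anal. 270 (2016), 3224--3261.

\bibitem{Sk} A. V. Skorokhod, \emph{Studies in the Theory of Random Processes},
Addison-Wesley, 1965.

\bibitem{St} V. Strassen, \emph{An invariance principle for the law of the
iterated logarithm}, Z. Wahrsch. Verw. Gebiete 3 (1964), 211--226.

\bibitem{Zhang} L.-X. Zhang, \emph{Strong invariance principle for random
Dirichlet series}, arXiv:2610.18353.

\end{thebibliography}

\end{document}
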